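# Sharp density bounds for Laguerre wavelet frames and super-wavelet frames

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Identify the Hardy space of the upper half-plane $\mathbf U$ with $L^2(\mathbb R_+)$ by the Fourier transform. For $a>1$, $b>0$ and $\psi\in L^2(\mathbb R_+;\mathbb C^N)$, put
$$\Gamma=\{a^j(bk+i):j,k\in\mathbb Z\},\qquad \mathcal W(\psi,a,b)=\{y^{1/2}e^{-ixt}\psi(yt):x+iy\in\Gamma\}.$$
When $N>1$, a frame of this form is called a *superframe*. The Laguerre wavelets are
$$\Phi_n^\alpha(t)=t^{(\alpha+1)/2}e^{-t}L_n^\alpha(2t),\qquad \alpha>-1.$$

### Known results

Seip [12] proved that $\mathcal W(\Phi_0^\alpha,a,b)$ is a frame if and only if $b\log a<4\pi/(\alpha+1)$.

Abreu [1] related the case $n\ge1$ to polyanalytic Bergman spaces and stated the necessary condition $b\log a<2\pi(n+1)$ for $\alpha=0$. The constant there should be $4\pi$, as Seip's theorem shows for $n=0$. The best necessary condition I know is the corrected form in [2]:
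$$b\log a<4\pi\,\frac{n+1}{\alpha+1}.\tag{1.1}$$

Superframes exist for sufficiently dense lattices [1], and necessary conditions are given in [1, 3]. Necessary conditions of Nyquist type are known for orbits of Fuchsian groups [5, 11], by methods that require a group. I know of no characterization for any $N\ge2$. The Gabor counterpart, for Hermite windows, is the theorem of Gröchenig and Lyubarskii [9].

The preprint [4] states a sufficient condition of order $1/n$ for related scalar windows. It is not used here. Applied to vector signals, its argument would give Theorem B with $\max s_k$ in place of $\sum s_k$, which is false.

### New results

The first theorem removes the factor $n+1$ from (1.1) when $n$ or $a$ is large. It also shows that, for fixed $a$, the correct bound decreases with $n$.

**Theorem A.** Let $\alpha>-1$, $a_0>1$ and $0<\varepsilon<1$. There is $C_0=C_0(\alpha,a_0,\varepsilon)$ with the following property. Suppose that $n\ge1$, $a\ge a_0$, and $\mathcal W(\Phi_n^\alpha,a,b)$ is a frame, or merely complete.

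1. If $\max(n,a)\ge C_0$, then $b\log a<\dfrac{4\pi}{\alpha+1}$.
2. If $n\ge C_0$, then $b<n^{-1+\varepsilon}$.

The constant in (1) and the exponent in (2) are optimal:

3. For every $n$ and every $0<\tau<4\pi/(\alpha+1)$, the system with $b\log a=\tau$ is a frame for all large $a$.
4. For every $a>1$ and all large $n$, the system is a frame whenever $b\le(1-\varepsilon)\pi/n$.

The second theorem solves the superframe problem for all parameters.

**Theorem B.** Let $s_1,\dots,s_N>0$ be distinct, and let $\psi(t)=(t^{s_1}e^{-t},\dots,t^{s_N}e^{-t})$. For all $a>1$ and $b>0$, the system $\mathcal W(\psi,a,b)$ is a frame for $L^2(\mathbb R_+;\mathbb C^N)$ if and only if
$$b\log a<\frac{2\pi}{s_1+\dots+s_N}.$$

Applying an invertible matrix to $\psi$ preserves the frame property. Taking $s_k=(\alpha-1)/2+k$ therefore gives the wavelet analogue of [9].

**Corollary.** The vector $(\Phi_0^\alpha,\dots,\Phi_{N-1}^\alpha)$ generates a superframe if and only if
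$$b\log a<\frac{4\pi}{N(N+\alpha)}.$$
In particular, by the isomorphism in [1], $\Gamma$ is a sampling sequence for the poly-Bergman space $\mathbf A^N(\mathbf U)$ if and only if $b\log a<4\pi/N^2$.

I do not determine the exact scalar frame set for a fixed $n\ge1$. I also do not know whether the restrictions on $(n,a)$ in Theorem A(1) can be dropped.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem A

Put $\nu=4n+2\alpha+2$ and $h=4\pi/(b\nu)$. Let $\phi(v)=0$ for $v\le0$, and
$$\phi(v)=\Big(\frac{n!}{\Gamma(n+\alpha+1)}\Big)^{1/2}(\nu v)^{(\alpha+1)/2}e^{-\nu v/2}L_n^\alpha(\nu v)\qquad(v>0).$$
After the substitution $t=\nu v/2$, the system is a multiple of $\{a^{j/2}\phi(a^jv)e^{-2\pi ika^jv/h}\}_{j,k}$.

We use the following classical estimates; see [10] and [14, Theorem 8.22.8]. With $\rho=\min(\frac14,\frac{\alpha+1}2)$,
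$$|\phi(v)|\le Cv^\rho(1-v)^{-1/4}\quad(0<v<1),\qquad |\phi(v)|\le C_\delta e^{-c_\delta\nu v}\quad(v\ge1+\delta).\tag{2.1}$$
Locally uniformly in $(0,1)$, as $n\to\infty$,
$$(-1)^n\phi(v)=\sqrt{2/\pi}\,\Big(\frac v{1-v}\Big)^{1/4}\sin\Big(\nu\chi(v)+\frac{3\pi}4\Big)+o(1),\qquad \chi'(v)=\frac12\sqrt{\frac{1-v}v}.\tag{2.2}$$
The $n$ positive zeros of $\phi$ lie in $(0,1)$, and $|\phi(1)|\ge c$. Finally, the power series of $L_n^\alpha$ gives
$$|\phi(v)|\asymp\nu^{-1/2}(\nu^2v)^{(\alpha+1)/2}\qquad(0<v\le c\nu^{-2}).\tag{2.3}$$

### 2.1. A criterion for incompleteness

Let $w(v)=h\sum_k|\phi(v+kh)|^2$, which is positive. Give the $h$-periodic functions the mean square norm. The maps
$$U_jg(v)=a^{j/2}(\phi w^{-1/2}g)(a^jv)$$
are isometries into $L^2(\mathbb R_+)$. The range of $U_j$ contains all wavelets of scale $j$.

Put $\mathsf m(E)=\|1_EU_0\|$. Then
$$\mathsf m(E)^2=\operatorname*{ess\,sup}_v\frac h{w(v)}\sum_k(1_E|\phi|^2)(v+kh),\qquad \|1_EU_j\|=\mathsf m(a^jE).$$
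In particular, for any $V>0$,
$$\|U_0^*U_{-j}\|\le\mathsf m([V,\infty))+\mathsf m((0,Va^{-j}]).\tag{2.4}$$

**Lemma 1.** The system is incomplete if $\sum_{j\ge1}\|U_0^*U_{-j}\|\le\frac14$ and $\sum_{j\in\mathbb Z}\mathsf m(a^jE)^2<\frac12$ for some interval $E\subset\mathbb R_+$ of positive length.

*Proof.* The norm $\|U_j^*U_k\|$ depends only on $|j-k|$. So the operator $U(g_j)=\sum U_jg_j$ satisfies $\frac12\le U^*U\le\frac32$. If the system is complete, then $U$ is invertible, and $\sum_j\|U_j^*f\|^2\ge\frac12\|f\|^2$ for all $f$. This fails for nonzero $f$ supported in $E$. ∎

**Lemma 2.** Let $I$ be a compact interval. Let real functions $f_n$ converge in $C^\infty(I)$ to a real-analytic function $f$ that is not a polynomial. Let $p_n$ be supported in $I$, with uniformly bounded variation. If $\nu_n\to\infty$ and $0<h_n\le C\nu_n^{-\varepsilon}$, then
$$\sup_v\Big|h_n\sum_k(p_ne^{i\nu_nf_n})(v+kh_n)\Big|\to0.$$

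*Proof.* Put $M=1/h_n$. Let $r\ge2$ be the least integer with $\lambda:=\nu_nM^{-r}\le M^{-1/2}$. Since $r$ is bounded, we may assume it is constant.

Discard small neighbourhoods of the finitely many zeros of $f^{(r)}$, and sum by parts. It remains to treat unweighted sums over intervals where $|f_n^{(r)}|\asymp1$. Van der Corput's estimate [15, Theorems 5.9, 5.11, 5.13] bounds such a sum by
$$C\big(M\lambda^{1/(2K-2)}+M^{1-2/K}\lambda^{-1/(2K-2)}+1\big),\qquad K=2^{r-1}.$$
The first term is $o(M)$. If $r=2$, the second is $M\nu_n^{-1/2}$. If $r\ge3$, then $\lambda>M^{-3/2}$, and the second term is again $o(M)$. ∎

### 2.2. Proof of (2)

Consider a sequence of parameters with $n\to\infty$, $a\ge a_0$ and $h\le C\nu^{-\varepsilon}$. We show that Lemma 1 eventually applies.

Formula (2.2) on $[\frac14,\frac12]$ and Lemma 2 with phase $2\chi$ give $w\ge c$. Hence $\mathsf m(I)^2\le C(|I|+h)\sup_I|\phi|^2$ for every interval $I$. For small $\delta$ and $E=[a^{-1/2},(1+\delta)a^{-1/2}]$, (2.1) now gives
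$$\sum_j\mathsf m(a^jE)^2\le C\delta+o(1).$$
Also, (2.4) with $V=a^{j/2}$ gives $\|U_0^*U_{-j}\|\le Ca^{-j\rho/2}$.

It therefore suffices to show that $\|U_0^*U_{-j}\|\to0$ for each fixed $j\ge1$. We may assume that $q=a^j$ tends to a finite limit, which exceeds $1$.

For unit vectors $g_1,g_2$,
$$\langle U_0g_1,U_{-j}g_2\rangle=q^{-1/2}\int\phi(v)\phi(v/q)\,p_1(v)\overline{p_2(v)}\,dv,$$
where $p_1$ and $p_2$ have periods $h$ and $qh$ and bounded mean squares. The part of the integral outside $I=[\delta,1-\delta]$ contributes at most
$$\mathsf m([1+\delta,\infty))+\mathsf m((0,\delta/q])+\mathsf m(q^{-1}[1-\delta,1+\delta])\le C\delta^{1/2}+o(1).$$

By (2.2), the part over $I$ is, up to $o(1)$, a sum of four integrals $\int Kp_1\overline{p_2}$. Here $K=pe^{i\nu\Xi}$, the amplitude $p$ is supported in $I$ with uniformly bounded variation, and $\Xi(v)=\pm\chi(v)\pm\chi(v/q)$.

Put $K_t(v)=K(v)\overline{K(v+t)}$. Periodize with period $h$ and apply Cauchy–Schwarz. Then periodize each resulting integral with period $qh$. This gives
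$$\Big|\int Kp_1\overline{p_2}\Big|^2\le Ch\sum_{t\in h\mathbb Z}\Big|\int K_t(v)\overline{p_2(v)}p_2(v+t)\,dv\Big|\le Ch\sum_{t\in h\mathbb Z}\Sigma(t),$$
where $\Sigma(t)=\sup_v|qh\sum_kK_t(v+kqh)|$.

The function $\Sigma$ is uniformly bounded and vanishes for $|t|>1-2\delta$. For $0<|t|<1$, the phase $\Xi(v)-\Xi(v+t)$ is analytic on $(0,1)\cap(-t,1-t)$. It is not a polynomial, since its second derivative is unbounded at the right endpoint.

Applying Lemma 2 along convergent sequences of $t$ shows that $\Sigma\to0$ uniformly outside any neighbourhood of $0$. So the four integrals tend to zero. Letting $\delta\to0$ proves (2). ∎

### 2.3. Proof of (1)

Suppose there is a sequence of complete systems with $\max(n,a)\to\infty$ and $b\log a\ge4\pi/(\alpha+1)$. The last condition means
$$e^{\nu h}\le a^{\alpha+1}.\tag{2.5}$$
By (2), we may assume either that $n\to\infty$ and $h\ge\nu^{-1/2}$, or that $n$ is constant. In both cases $a\to\infty$ and $(1+h)/a\to0$.

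The zeros of $\phi$ lie in $(0,1)$, so
$$\frac\nu{4v}-\frac\nu2\le(\log|\phi|)'(v)\le\frac\nu{4(v-1)}-\frac\nu2\qquad(v>1).$$
Let $V=A(1+h)$, where $A\ge4$ is a large constant. The upper bound gives $|\phi(v+kh)|\le e^{-\nu kh/4}|\phi(v)|$ for $v\ge2$ and $k\ge0$. Hence
$$\mathsf m([v,\infty))\le e^{-\nu(v-2-h)/4}\le e^{-v/2}\qquad(v\ge V).\tag{2.6}$$
The lower bound, used on $[1,1+h]$, gives $w\ge ch(1+h)^{\nu/2}e^{-\nu h}$.

Put $\eta_j=2jVa^{-j}$. Eventually $\eta_j\le\frac12$ for all $j\ge1$. By (2.1) and (2.3), $|\phi(v)|^2\le C(\nu^2v)^{\alpha+1}$ on $(0,\frac12]$. Using (2.5) and $\nu/2=2n+\alpha+1$, we obtain
$$\mathsf m((0,\eta_j])^2\le C_A\,(1+h^{-1})\,\nu^{2\alpha+2}(1+h)^{-2n}(ja^{1-j})^{\alpha+1}.$$
Thus
$$\sum_{j\ge1}\mathsf m((0,\eta_j])\to0\tag{2.7}$$
if $n\to\infty$, and also if $n\ge1$ is constant and $h\to\infty$. If $n$ is constant and $h$ is bounded, then $w\ge c$, because $\phi$ has no zero in $[1,\infty)$. In that case $\mathsf m((0,\eta_j])^2\le C\eta_j^{\alpha+1}$, so (2.7) holds again.

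Apply (2.4) with $jV$ in place of $V$, and take $E=[V,2V]$. For large $A$, (2.6) and (2.7) give both hypotheses of Lemma 1. This contradicts completeness. ∎

### 2.4. Proof of (3) and (4)

We use the standard estimate of Daubechies [6, §3.3]. In both cases we may assume $h>1$. Write $\phi=\phi_0+\phi_1$ with $\phi_0=\phi1_{(0,h]}$. By Parseval's identity and (2.3), the system generated by $\phi_0$ has lower frame bound
$$h\inf_v\sum_j|\phi_0(a^jv)|^2\ge ch\nu^{-1}a^{-\alpha-1}.\tag{2.8}$$
By Parseval and Cauchy–Schwarz, the system generated by $\phi_1$ has Bessel bound at most
$$h\,\sup_v\sum_k|\phi_1(v+kh)|\cdot\sup_v\sum_j|\phi_1(a^jv)|.\tag{2.9}$$
The same estimate shows that the full system is Bessel. So it is a frame whenever (2.9) is smaller than (2.8).

In (3), $n$ is fixed and $e^{-\nu h}=a^{-4\pi/\tau}$. Then (2.9) is at most $C_nh^{1+\nu/2}e^{-\nu h}$, which is $o(ha^{-\alpha-1})$ as $a\to\infty$.

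In (4), $h\ge1+\varepsilon/2$ for large $n$. By (2.1), (2.9) is then at most $Che^{-c\nu}$. ∎

## 3. Tools for Theorem B

From here on, the notation is independent of Section 2. Put
$$S=\sum s_k,\qquad \beta=\frac{2\pi}{b\log a},\qquad y_j=a^{-j},\qquad H_j=\{\operatorname{Im}z>y_j\}.$$
Let $D(y)=\operatorname{diag}(y^{s_k})$, $D_j=D(y_j)$ and $\ell_j=(1,\dots,1)D_j$. Any $N$ of the row vectors $\ell_j$ are linearly independent, because a nonzero sum $\sum c_ky^{s_k}$ has fewer than $N$ positive zeros.

### 3.1. Limits of the lattice

Let $\mathbb T=\mathbb R/\mathbb Z$. For $\omega\in\mathbb T^{\mathbb Z}$, define the *rows*
$$R_j(\omega)=\{y_j(b(k-\omega_j)+i):k\in\mathbb Z\}.$$
Thus $\Gamma=\bigcup_jR_j(0)$.

Let $\Omega$ be the closure of $\{(a^jx/b)_j:x\in\mathbb R\}$ in $\mathbb T^{\mathbb Z}$. By Kronecker's theorem, $\Omega$ is the compact group of all sequences $(\chi(a^j))_j$ with $\chi:\mathbb Z[a,a^{-1}]\to\mathbb T$ additive. The shift $(T\omega)_j=\omega_{j+1}$ is an automorphism of $\Omega$. Define
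$$\omega[x,j]=T^j\big(\omega+(a^rx/b)_r\big).$$
The map $z\mapsto(z-x)/y_j$ sends $R_{j+r}(\omega)$ onto $R_r(\omega[x,j])$.

The next lemma moves the coarse rows freely while barely moving the fine rows.

**Lemma 3.** There are $\theta\in(0,1)$, real numbers $\sigma_j$ with $|\sigma_j|\le\theta^j$ for $j\ge0$, and a random pair $(\eta,u)\in\Omega\times[0,1]$, such that:

- $\eta_j=\sigma_ju \pmod 1$ for $j\ge0$;
- the law of $(\eta_{-j},u)$ tends to Lebesgue measure on $\mathbb T\times[0,1]$ as $j\to\infty$.

*Proof.* Let $u$ be uniform on $[0,1]$.

First suppose $a^{-1}\notin\mathbb Z[a]$. Take $\sigma_j=0$. Let $\eta$ be independent of $u$ and Haar distributed on the annihilator of $\mathbb Z[a]$. Krull's intersection theorem gives $\bigcap_ja^j\mathbb Z[a]=\{0\}$. So for each integer $k\ne0$ and all large $j$, we have $ka^{-j}\notin\mathbb Z[a]$, and hence $\mathbb Ee^{2\pi ik\eta_{-j}}=0$.

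Now suppose $a^{-1}\in\mathbb Z[a]$. Then $a^{-1}$ is an algebraic integer in $(0,1)$, and its norm has modulus at least $1$. So $a$ has a conjugate $a'$ with $\theta=|a'|<1$. By the Borel–Cantelli lemma there is $\zeta$ with $|\zeta|=1$ such that $\sigma_j=\operatorname{Re}(\zeta a'^j)$ satisfies $|\sigma_{-j}|\to\infty$. Put $\eta_j=\sigma_ju$ for all $j\in\mathbb Z$. Then $\eta\in\Omega$, and the Riemann–Lebesgue lemma gives the convergence. ∎

### 3.2. Blaschke products

**Lemma 4.** Let $-\infty\le m<L$, with the convention $y_{-\infty}=\infty$. Let $B$ be the Blaschke product of $H_L$ with zero set $Z=\bigcup_{m\le j<L}R_j(\omega)$. For $z=x+iy\in H_L$,
$$|B(z)|\asymp\min\Big(1,\frac{\operatorname{dist}(z,Z)}y\Big)\Big(\frac{y_L}{\min(y,y_m)}\Big)^\beta.$$
Suppose also that $m$ is finite, $\Psi$ is holomorphic on $H_L$, $|\Psi|\le1$, and $|\Psi|\le a^{-3\beta(L-m)}$ on $Z$. Then $|\Psi|\le Ca^{-\beta(L-m)}$ on $H_m$. All constants depend only on $a$ and $b$.

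*Proof.* The factor belonging to row $j$ is $B_j=(q_j-r_j)/(1-r_jq_j)$, where
$$q_j=\exp\Big(2\pi i\Big(\omega_j+\frac{z-iy_L}{by_j}\Big)\Big),\qquad r_j=a^{-\beta(1-y_L/y_j)}.$$
If $y\ge2y_j$, then $\log|B_j|=-\beta\log a+O(y_L/y_j+e^{-cy/y_j})$. If $y\le y_j/2$, then $\log|B_j|=O(y/y_j)$. For the boundedly many other $j$, we have $|B_j|\asymp\min(1,\operatorname{dist}(z,R_j)/y)$. The errors have bounded sum, which proves the first claim.

It follows that $Z$ has Carleson separation constant $\delta\ge ca^{-\beta(L-m)}$. By Carleson's theorem, its interpolation constant is at most $C\delta^{-2}$ [8, Theorem VII.1.1]. Hence $\Psi=\Psi_0+B\Psi_1$ with $|\Psi_0|\le Ca^{-\beta(L-m)}$ and $|\Psi_1|\le C$. The second claim follows. ∎

We also need the classical Blaschke–Potapov construction.

**Lemma 5.** Let $(z_k)$ be the zeros, with multiplicity, of a Blaschke product $B$ in a half-plane. Let $e_k$ be nonzero functionals on a finite-dimensional Hilbert space $V$. There is a holomorphic $\operatorname{End}(V)$-valued function $\Theta$ with
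$$\|\Theta\|\le1,\qquad|\det\Theta|=|B|,\qquad e_k\Theta(z_k)=0.$$
If the $z_k$ are distinct, and $F$ is bounded and holomorphic with $e_kF(z_k)=0$ for all $k$, then $|\Theta^{-1}F|\le\sup|F|$ wherever $B\neq0$.

*Proof.* Let $b_k$ be the Blaschke factor at $z_k$. Put $\Theta_0=I$ and $\Theta_k=\Theta_{k-1}(I-\Pi_k+b_k\Pi_k)$. Here $\Pi_k$ is a rank-one orthogonal projection with $e_k\Theta_{k-1}(z_k)(I-\Pi_k)=0$. Let $\Theta$ be a locally uniform subsequential limit.

Suppose the points are distinct and $F=\Theta_{k-1}F_{k-1}$. Since $\Theta_{k-1}(z_k)$ is invertible, $\Pi_kF_{k-1}(z_k)=0$. So $F_k=(I-\Pi_k+b_k^{-1}\Pi_k)F_{k-1}$ is bounded and holomorphic, with the same boundary norm as $F_{k-1}$. Induct and pass to the limit. ∎

Write $P_j$ for the Poisson integral in $H_j$. We use outer functions and the inequality $\log|f|\le P_j\log|f|$ for bounded holomorphic $f$.

One consequence is the following. Let $f$ and $O$ be bounded and holomorphic in $H_l$, where $l\ge1$, with $|f|\le1$ and $O(i)\ne0$. Then, for $0<\delta<1$,
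$$\sup|Of|\le\delta|O(i)|\quad\Longrightarrow\quad|f(z)|\le\delta^{c(z)},\tag{3.1}$$
where $c$ is a positive continuous function depending only on $l$. Indeed, the hypothesis gives $P_l\log|f|(i)\le\log\delta$, and Harnack's inequality applies.

## 4. The uniqueness theorem

**Proposition 6.** Let $S<\beta$ and $\omega\in\Omega$. Let $F:\mathbf U\to\mathbb C^N$ be holomorphic, with $\sup|D(y)F(z)|<\infty$. If $\ell_jF=0$ on $R_j(\omega)$ for every $j$, then $F=0$.

Assume $F\ne0$. We first produce slowly growing solutions of a dual problem, for a set of configurations of positive measure. We then show that these nearly annihilate an auxiliary function that is insensitive to the positions of the coarse rows. Moving those rows gives a contradiction.

Let $\mathcal D_L(\omega)$ be the set of holomorphic row vectors $G$ on $H_L$ such that
$$|GD_L^{-1}|\le1,\qquad G(\lambda)\in\mathbb C\ell_j\quad(\lambda\in R_j(\omega),\ j<L).$$
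Note that $|GD_j^{-1}|$ is nondecreasing in $j$.

### Step 1. Dual solutions

After a real translation, we may assume that $F(i)\ne0$ and $i\notin R_0(\omega)$. Apply Lemma 5 in $H_J$ to all rows $j<J$, with functionals $\ell_jD_J^{-1}$, and to the function $D_JF$. The matrix $A=\Theta(i)^{-1}D_J$ satisfies
$$|AF(i)|\le C,\qquad|\det A|\asymp a^{(\beta-S)J}.$$
For $N=1$ this is already a contradiction as $J\to\infty$.

Let $N\ge2$. The smallest singular value of $A$ is bounded, so $\|A\|\ge ca^{(\beta-S)J/(N-1)}$. The adjugate of $\Theta$ is a contraction. At a point of $R_j(\omega)$, its row vectors are multiples of $\ell_jD_J^{-1}$. So, for a suitable unit row vector $\xi$,
$$G_J=\xi(\operatorname{adj}\Theta)D_J\in\mathcal D_J(\omega),\qquad|G_J(i)|\ge ca^{-\kappa_1J},\qquad\kappa_1=\beta-\frac{\beta-S}{N-1}>0.\tag{4.1}$$
Fix $\kappa$ and $\gamma$ with
$$\kappa>\kappa_1,\qquad\gamma>\frac{\beta-S}N,\qquad\kappa+\gamma<\beta,$$
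and put $p=1-\kappa_1/\kappa>0$.

### Step 2. A set of positive measure

For $1\le l<L$, let $E(l,L)$ be the set of $\omega'\in\Omega$ for which there are $G\in\mathcal D_l(\omega')$ and a scalar holomorphic function $O$ on $H_l$ such that:

- $|G(i)|\ge a^{-\kappa l}$;
- $|O|\le1$ and $|O(i)|\ge a^{-\kappa L}$;
- $OG$ extends to an element of $\mathcal D_L(\omega')$.

This set is closed, by Montel's theorem. We claim that its Haar measure is at least $p$.

Let $X_j$ be the point where Brownian motion started at $X_0=i$ first meets the line $\operatorname{Im}z=y_j$. The transition operators of this Markov chain are the Poisson integrals. Take $J$ large and put $g_j=\log_a|G_JD_j^{-1}|$. Then $g_j(X_j)$, $0\le j<J$, is a nonpositive submartingale. By (4.1), its initial value is at least $-\kappa_1J-C$.

For $j<J-L$, call $z=x+iy_j$ *good* if
$$P_{j+r}g_{j+r}(z)\le g_j(z)+\kappa r\qquad\text{for }r=l\text{ and }r=L.$$
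If $z$ is good, then $\omega[x,j]\in E(l,L)$. To see this, put $\widetilde G=G_J(x+y_j\,\cdot)D_j^{-1}$. Let $O_r$ be the outer function in $H_r$ with boundary modulus $|\widetilde GD_r^{-1}|$. On $H_l$ we have $|\widetilde G|\le|O_l|\le|O_L|$. So $G=\widetilde G/O_l$ and $O=O_l/O_L$ have the required properties.

Now follow the chain by this rule. At a good point, advance one step. At any other point, advance $r$ steps, where $r$ is the least index violating the inequality. Stop as soon as the time is at least $J-L$.

An advance of the second kind increases the submartingale by at least $\kappa r$ in conditional mean. Optional stopping gives
$$\kappa_1J+C\ge\kappa\Big(J-L-\sum_{0\le j<J}\mathbb P\big(\omega[\operatorname{Re}X_j,j]\in E(l,L)\big)\Big).$$

The variable $a^j\operatorname{Re}X_j$ has the Cauchy distribution of scale $a^j-1$. Hence every nontrivial Fourier coefficient of the law of $\omega[\operatorname{Re}X_j,j]$ tends to zero, and these laws converge to Haar measure. Since $E(l,L)$ is closed, dividing by $J$ and letting $J\to\infty$ proves the claim.

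The original $F$ and $\omega$ are no longer needed.

### Step 3. The auxiliary function

By Lemma 4, if $G\in\mathcal D_l(\omega')$ vanishes on all but at most $N-1$ of the rows $1,\dots,l-1$, then $|G(i)|\le Ca^{-\beta l}$. Here $C$ does not depend on $l$ or $\omega'$. Fix $l$ so large that every such $G$ satisfies
$$|G(i)|<a^{-\kappa l}.\tag{4.2}$$
Next fix positive integers $K>3$, $k$ and $d$, in this order, with
$$(\beta-\kappa-\gamma)K>3\beta+S,\qquad\theta^k\le a^{-(S+3\beta)K},\qquad(1+k/d)\beta-S\le N\gamma.\tag{4.3}$$
Let $m$ be large and put $L=Km$. All constants below are independent of $m$.

Let $j$ be uniform on $\{0,\dots,m-1\}$. Take $j$, the chain $X$, and the pair $(\eta,u)$ of Lemma 3 to be independent. For $\omega\in\Omega$, put
$$\omega'=(\omega+T^{-2m}\eta)[\operatorname{Re}X_j,j],\qquad\mathcal A=\{\omega'\in E(l,L-j)\}.$$
By Step 2, the Haar average of $\mathbb P(\mathcal A)$ over $\omega$ is at least $p$. Fix $\omega$, depending on $m$, with $\mathbb P(\mathcal A)\ge p$.

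For $3m\le r<L$, the row $R_r(\omega+T^{-2m}\eta)$ consists of the points
$$\lambda(u)=\lambda-by_r\sigma_{r-2m}u,\qquad\lambda\in R_r(\omega),$$
and $|\sigma_{r-2m}|\le\theta^m$.

Let $V$ be the space of $\mathbb C^N$-valued polynomials in $u$ of degree less than $d$, with the norm of $L^2[0,1]$. Fix distinct nodes $u_1,\dots,u_{d+k}\in[0,1]$. Apply Lemma 5 in $H_L$ to all the points $\lambda(u_t)$, with functionals $v\mapsto\ell_rD_L^{-1}v(u_t)$. Put $Q=D_L^{-1}\Theta$, and let $Q(z,u):V\to\mathbb C^N$ be $Q(z)$ followed by evaluation at $u$.

We have $\|D_LQ\|\le1$. For $\operatorname{Im}z\ge y_{2m}$, Lemma 4 gives $|\det Q(z)|\ge ca^{dSL-(d+k)\beta L}$. Since $\dim V=Nd$, (4.3) gives
$$\|Q(z)\|\ge ca^{-\gamma L}\qquad(\operatorname{Im}z\ge y_{2m}).\tag{4.4}$$

We also have
$$|\ell_rQ(\lambda(u),u)|\le Ca^{-3\beta L}\qquad(0\le u\le1,\ 3m\le r<L).\tag{4.5}$$
Indeed, $|\ell_rQ(z,u)|\le Ca^{SL}$ on $H_L$, which contains the disc of radius $(1-1/a)y_r$ about $\lambda$. Expand in $z$ about $\lambda$ to order $k$. This approximates $\ell_rQ(\lambda(u),u)$ within $Ca^{SL}\theta^{mk}$ by a polynomial in $u$ of degree less than $d+k$. The function vanishes at the $d+k$ nodes. Lagrange interpolation and (4.3) give (4.5).

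### Step 4. Near annihilation

Put $f_r=\log_a\|D_rQ\|$ and $\Delta=P_{j+l}f_{j+l}(X_j)-f_j(X_j)$. Subharmonicity gives $\Delta\ge-Sl$. By (4.4), $|f_r(X_r)|\le CL$ for $0\le r\le2m$. Telescoping then gives
$$\mathbb E\Delta=\frac1m\sum_{r=0}^{m-1}\big(\mathbb Ef_{r+l}(X_{r+l})-\mathbb Ef_r(X_r)\big)\le C.$$
So $\mathbb P(\Delta>C_1)<p/2$ for some constant $C_1$. We can therefore fix values of $j$ and $X_j=x+iy_j$ for which $\Delta\le C_1$, and for which $\mathcal A$ has probability at least $p/2$ with respect to $(\eta,u)$ alone.

Put $\widetilde Q(z)=D_jQ(x+y_jz)$. Let $O'$ be the outer function in $H_l$ with boundary modulus $\|D_l\widetilde Q\|$, and let $Q_m=\widetilde Q/O'$. Then
$$\|D_lQ_m\|\le1,\qquad\|Q_m(i)\|\ge a^{-C_1},\qquad|O'(i)|\ge ca^{-\gamma L-Sm}.\tag{4.6}$$
The last inequality follows from (4.4).

On the event $\mathcal A$, choose $G$ and $O$ as in the definition of $E(l,L-j)$. The function $\Psi=OG\widetilde Q(\cdot,u)$ extends to $H_{L-j}$ and is bounded there by $C$.

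At a point of $R_r(\omega')$ with $3m-j\le r<L-j$, we have $OG=\zeta\ell_r$ with $|\zeta|\le1$. So $|\Psi|\le Ca^{-3\beta L}$ at these points, by (4.5). Lemma 4, applied to each component, gives $|\Psi|\le Ca^{-\beta(L-3m)}$ on $H_l$.

Now $\Psi=OO'\cdot GQ_m(\cdot,u)$, and by (4.3) and (4.6),
$$\frac{\sup_{H_l}|\Psi|}{|O(i)O'(i)|}\le Ca^{-(\beta-\kappa-\gamma)L+(3\beta+S)m}\longrightarrow0.$$
Since $|GQ_m(\cdot,u)|\le C$, (3.1) yields
$$GQ_m(\cdot,u)\to0\quad\text{locally uniformly in }H_l,\text{ uniformly on }\mathcal A.\tag{4.7}$$

### Step 5. The contradiction

Pass to a subsequence along which $Q_m\to Q_\infty$ locally uniformly. By (4.6), $Q_\infty\not\equiv0$. We may also assume that the laws of $(\omega',u)$, restricted to $\mathcal A$, converge weakly to a measure $\mu$ on $\Omega\times[0,1]$. Its mass is at least $p/2$.

The coordinate $\omega'_r$ is a deterministic translate of $\eta_{r+j-2m}$, and $r+j-2m\to-\infty$. By Lemma 3, each $(\omega'_r,u)$-marginal of $\mu$ is therefore dominated by Lebesgue measure.

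At most $N-1$ indices $r$ satisfy $\ell_rQ_\infty\equiv0$. For every other $r<l$, the function $(t,u)\mapsto\ell_rQ_\infty(t+iy_r,u)$ is real-analytic and not identically zero. Its zero set therefore has Lebesgue measure zero. So there is $(\omega^*,u^*)\in\operatorname{supp}\mu$ such that
$$\ell_rQ_\infty(\lambda,u^*)\ne0\qquad\text{for all these }r\text{ and all }\lambda\in R_r(\omega^*).$$

The pair $(\omega^*,u^*)$ is a limit of pairs occurring on $\mathcal A$. Montel's theorem and (4.7) give $G\in\mathcal D_l(\omega^*)$ with
$$|G(i)|\ge a^{-\kappa l},\qquad GQ_\infty(\cdot,u^*)=0.$$
On $R_r(\omega^*)$, the value of $G$ is a multiple of $\ell_r$. Hence $G$ vanishes on all but at most $N-1$ of the rows $1,\dots,l-1$. This contradicts (4.2) and proves Proposition 6. ∎

## 5. Proof of Theorem B

For $f\in L^2(\mathbb R_+;\mathbb C^N)$, put $F_k(z)=\int_0^\infty f_k(t)t^{s_k}e^{itz}\,dt$. By the Paley–Wiener theorem for Bergman spaces [7], $f\mapsto F$ is an isomorphism onto the space of holomorphic $F$ with
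$$\|F\|^2=\int_{\mathbf U}|D(y)F(z)|^2\,\frac{dx\,dy}y<\infty.$$
Write $\Lambda F(z)=\sum_ky^{s_k}F_k(z)$ and $y_\lambda=\operatorname{Im}\lambda$. The frame property is equivalent to
$$\sum_{\lambda\in\Gamma}y_\lambda|\Lambda F(\lambda)|^2\asymp\|F\|^2.\tag{5.1}$$
The upper bound always holds, by the mean value inequality on the disjoint discs $|z-\lambda|<cy_\lambda$.

### 5.1. Sufficiency

Let $S<\beta$, and choose $0<\varepsilon<1$ with $S+N\varepsilon<\beta$. We first show that
$$\sup_{\mathbf U}y^\varepsilon|D(y)F|\le C\sup_\Gamma y^\varepsilon|\Lambda F|\tag{5.2}$$
for every holomorphic $F$ for which the left side is finite. This is Beurling's compactness argument, as used in [13].

If (5.2) fails, take functions whose left sides equal $1$ and whose right sides tend to $0$. Translate them and dilate by powers of $a$, rescaling the components accordingly, so that near-maximum points lie on the segment $[i,ia]$. The transformed lattices belong to the compact family $\Omega$. A subsequential limit contradicts Proposition 6 for the exponents $s_k+\varepsilon$.

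To pass to $L^2$, it suffices to consider $f\in C_c^\infty(\mathbb R_+;\mathbb C^N)$, so that $|F|\le Ce^{-cy}$. Fix $w=\xi+iv\in\mathbf U$ and put
$$\varphi(z)=\Big(\frac{2iv}{z-\bar w}\Big)^2,\qquad c_\lambda=(y_\lambda/v)^\varepsilon|\varphi(\lambda)\Lambda F(\lambda)|.$$
The sum $\sum c_\lambda^2y_\lambda/v$ is finite. Take any $M>0$ with $M^2$ larger than this sum, and define
$$g(z)=1+M^{-2}\sum_{\lambda\in\Gamma}c_\lambda^2\,\frac{2iy_\lambda}{z-\bar\lambda}.$$
Every term has nonnegative real part. Hence
$$|g|\ge1,\qquad|g(\lambda)|\ge1+c_\lambda^2/M^2,\qquad|g(w)|\le3.$$
Apply (5.2) to $v^{-\varepsilon}\varphi F/g$. Its weighted samples are at most $c_\lambda/(1+c_\lambda^2/M^2)\le M/2$. Letting $M^2$ decrease to the sum, we obtain
$$|D(v)F(w)|^2\le C\sum_\lambda|\Lambda F(\lambda)|^2\Big(\frac{y_\lambda}v\Big)^{1+2\varepsilon}\frac{v^4}{|\lambda-\bar w|^4}.$$
Integrate against $d\xi\,dv/v$. The coefficient of $|\Lambda F(\lambda)|^2$ becomes
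$$Cy_\lambda^{1+2\varepsilon}\int_0^\infty\frac{v^{2-2\varepsilon}}{(v+y_\lambda)^3}\,dv=C'y_\lambda.$$
This is the lower bound in (5.1).

### 5.2. Necessity

First let $\beta<S$. Apply Lemma 5 in $\mathbf U$ to the rows $R_j(0)$ with $j<L$, using the functionals $\ell_jD_L^{-1}$. Fix $z_0\in\mathbf U\setminus\Gamma$. The computation in Lemma 4, now with $r_j=a^{-\beta}$, gives $|\det\Theta(z_0)|\ge ca^{-\beta L}$.

Fix an integer $M>S+1$. For a suitable unit vector $v_L$, the function
$$F_L(z)=(z+i)^{-M}D_L^{-1}\Theta(z)v_L$$
has finite norm and satisfies $|F_L(z_0)|\ge ca^{(S-\beta)L/N}$. Hence $\|F_L\|\to\infty$ as $L\to\infty$.

The samples of $F_L$ vanish on the rows $j<L$. On a row $j\ge L$,
$$|\Lambda F_L(\lambda)|\le Ca^{-(j-L)\min s_k}|\lambda+i|^{-1}.$$
So the left side of (5.1) stays bounded, and the system is not a frame.

Finally, let $\beta=S$ and suppose that (5.1) holds. Cauchy's estimates on the discs $|z-\lambda|<cy_\lambda$ give
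$$\sum_j\sum_{\lambda\in R_j(0)}y_j\,|\ell_jF(\lambda)-\ell_jF(\lambda-i\delta y_j)|^2\le C\delta^2\|F\|^2.$$
For small $\delta>0$, the samples $\ell_jF(\lambda-i\delta y_j)$ therefore still satisfy the lower bound. They are the samples of $F((1-\delta)\,\cdot)$ on the lattice with parameters $a$ and $b/(1-\delta)$. For that lattice, $\beta$ is replaced by $(1-\delta)\beta<S$, which contradicts the first case. ∎

## References

1. L. D. Abreu, *Super-wavelets versus poly-Bergman spaces*, arXiv:0909.4830; Integral Equations Operator Theory 73 (2012), 177–193.
2. L. D. Abreu, *Wavelet frames with Laguerre functions*, C. R. Math. Acad. Sci. Paris 349 (2011), 255–258.
3. L. D. Abreu, *Superframes and polyanalytic wavelets*, J. Fourier Anal. Appl. 23 (2017), 1–20.
4. L. D. Abreu, *Wavelet frames, Bergman spaces and Fourier transforms of Laguerre functions*, arXiv:0704.1487.
5. L. D. Abreu and M. Speckbacher, *Affine density, von Neumann dimension and a problem of Perelomov*, Adv. Math. 407 (2022), 108564.
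6. I. Daubechies, *Ten Lectures on Wavelets*, SIAM, 1992.
7. P. Duren, E. Gallardo-Gutiérrez and A. Montes-Rodríguez, *A Paley–Wiener theorem for Bergman spaces with application to invariant subspaces*, Bull. London Math. Soc. 39 (2007), 459–466.
8. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
9. K. Gröchenig and Yu. Lyubarskii, *Gabor (super)frames with Hermite functions*, Math. Ann. 345 (2009), 267–286.
10. B. Muckenhoupt, *Mean convergence of Hermite and Laguerre series II*, Trans. Amer. Math. Soc. 147 (1970), 433–460.
11. J. L. Romero and J. T. van Velthoven, *The density theorem for discrete series representations restricted to lattices*, Expo. Math. 40 (2022), 265–301.
12. K. Seip, *Regular sets of sampling and interpolation for weighted Bergman spaces*, Proc. Amer. Math. Soc. 117 (1993), 213–220.
13. K. Seip, *Beurling type density theorems in the unit disk*, Invent. Math. 113 (1993), 21–39.
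14. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
15. E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
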